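# A short proof of the analytic WKB theorem for Toeplitz operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deleporte proved that a Toeplitz operator with real-analytic data has, at each non-degenerate well, a WKB quasimode with exponentially small error, and that these quasimodes describe the ground states. We give a short proof of the full theorem. It uses neither Bergman kernel asymptotics nor stationary phase. Integration by parts reduces the eigenvalue problem to a first-order equation, which we solve by a contraction in a Banach algebra of power series. Analyticity is needed only near the wells.

## 1. Introduction

### The theorem

Let $M$ be a compact Kähler manifold of complex dimension $d$ with prequantum line bundle $L$. Let $S_N$ be the orthogonal projector of $L^2(M,L^{\otimes N})$ onto the space $\mathcal H_N$ of holomorphic sections. For a continuous $f:M\to\mathbb R$, put $T_N(f)=S_NfS_N$. Eigenvalues refer to the restriction of this operator to $\mathcal H_N$.

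Scalar products are linear in the first variable, and $x\cdot y=\sum x_jy_j$. We write $O_n$ for a holomorphic germ vanishing to order at least $n$ at $0$.

Call $P\in M$ a *well* if $f$ and the Kähler form are real-analytic near $P$, and $P$ is a critical point of $f$ with positive definite Hessian. Take holomorphic coordinates $x$ centred at $P$ and a holomorphic frame $s$ of $L$. We identify sections with functions by means of $s^{\otimes N}$. We also identify a real-analytic germ $g(x,\bar x)$ with its holomorphic extension $g(x,w)$.

Write $|s|^2=e^{-\Phi}$, and write the volume as $\rho\,dx$, with $dx$ the Lebesgue measure. After multiplying $s$ by $e^{\Phi(x,0)-\Phi(0,0)/2}$ and changing $x$ linearly,
$$\Phi(x,w)=x\cdot w+O_3,\qquad \Phi(x,0)=0,\qquad f=f(P)+Q+O_3, \tag{1}$$
where $Q$ is quadratic. As in [D1, §3], the metric is scaled so that $\operatorname{dist}(x,P)=|x|+O(|x|^2)$ and $\rho(0)=1$.

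The *coherent state* $\psi_N=S_N(\cdot,P)\in\mathcal H_N$ is characterised by $\langle v,\psi_N\rangle=v(0)$ for $v\in\mathcal H_N$. The ground state energy of the quantized Hessian is
$$\mu(P)=\inf\Big\{\int_{\mathbb C^d}Q|v|^2e^{-|x|^2}dx\ :\ v\text{ entire},\ \int_{\mathbb C^d}|v|^2e^{-|x|^2}dx=1\Big\}.$$

**Theorem.**

1. *Let $P$ be a well. There are constants $C,c,c',R>0$ and $\epsilon\in(0,1)$, a neighbourhood $V$ of $P$, holomorphic functions $\varphi,u_0,u_1,\dots$ on $V$, and real numbers $\lambda_0,\lambda_1,\dots$ with the following properties. First,*
$$|\varphi|\le\tfrac{1-\epsilon}{2}\operatorname{dist}(\cdot,P)^2,\qquad \sup_V|u_k|+|\lambda_k|\le CR^kk!,$$
$$u_0(P)=1,\qquad u_k(P)=0\ \ (k\ge1),\qquad \lambda_0=f(P),\qquad\lambda_1=\mu(P).$$
*Second, for every $N\ge1$,*
$$u(N)=\mathbf 1_V\,\psi_N\,e^{N\varphi}\sum_{k\le cN}N^{-k}u_k\qquad\text{and}\qquad\lambda(N)=\sum_{k\le cN}N^{-k}\lambda_k$$
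*satisfy $\|T_N(f)u(N)-\lambda(N)u(N)\|_{L^2}\le Ce^{-c'N}$.*

2. *Suppose that the set where $f$ is minimal consists of finitely many wells. Then every normalised eigenfunction of $T_N(f)$ with minimal eigenvalue lies within $Ce^{-c'N}$ of a linear combination of the sections $u(N)$ attached to these wells.*

### Previous work

For everywhere analytic data this is Deleporte's theorem [D1, Theorem 1]. Formal WKB expansions at a well are classical [HS]. A pseudodifferential analogue was stated by Martinez and Sordoni [MS], but, as [D1] points out, without a proof of the bounds $CR^kk!$.

The proof in [D1] relies on:

- the analytic Bergman kernel expansion [RSV, D2];
- analytic stationary phase [Sj];
- the stable manifold theorem;
- the low-energy spectral asymptotics of [D3].

Its main part is a long combinatorial induction on all derivatives of all the $u_k$. The Bergman kernel input has since been simplified [C, HX, DHS], but those papers do not address this induction. For $d=1$, normal forms and analytic Fourier integral operators give all the low eigenvalues; see Réguer [R] and the references there. That method uses integrability. I know of no proof in arbitrary dimension other than [D1].

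### What is new

The contribution is the proof, which uses none of the four tools above and no induction on derivatives. It also shows that analyticity near the wells suffices. There are three main points.

- **The projector disappears.** It annihilates weighted $\partial_x$-derivatives, so it is enough to write $(f-\lambda)e^{N\varphi}u$ as a sum of such derivatives. This is the first-order equation (5).
- **One norm gives all the factorial bounds.** In the norm (2), equation (5) is solved by a Neumann series and a contraction.
- **The coherent state solves an equation of the same form.** Its expansion therefore comes from the same proposition.

Apart from textbook analysis, we use two classical facts.

**(H)** *Kodaira–Hörmander estimate* [H; MM, §1.5]. For large $N$, every smooth section $v$ of $L^{\otimes N}$ satisfies $\|v-S_Nv\|_{L^2}\le CN^{-1/2}\|\bar\partial v\|_{L^2}$.

**(W)** *Williamson's theorem* [W]. A positive definite real quadratic form on $\mathbb C^d$ equals $\sum\omega_j|\xi_j|^2$, with $\omega_j>0$, for some real-linear symplectic change of variables $x\mapsto\xi$.

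Several ideas have known antecedents. Working modulo weighted derivatives goes back to the theory of oscillatory integrals [Ma] and to the "negligible amplitudes" of [BBS]. Norms on analytic symbols originate in [BK, Sj], and Charles [C] used such norms to simplify the Toeplitz calculus. The integration by parts in Lemma 5 is a local form of Tuynman's identity [T]. The phase $\varphi$ is that of [D1], and Section 7 is a compactness version of the usual harmonic approximation [HS].

## 2. A Banach algebra of symbols

A *symbol* is a formal series $a=\sum_{k\ge0}h^ka_k(z)$ whose coefficients are holomorphic and satisfy $|a_k|\le CR^kk!$ on a common neighbourhood of $0$. Symbols are stable under products, derivatives, and holomorphic changes of $z$ fixing $0$.

For $r,\tau\in(0,1]$, let $\mathcal A$ be the space of formal series $a=\sum a_{\alpha k}z^\alpha h^k$ such that
$$\|a\|=\sum_{\alpha,k}|a_{\alpha k}|\;r^{|\alpha|}\Big(\frac{\tau}{|\alpha|+k}\Big)^{k}<\infty. \tag{2}$$
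The last factor is $1$ when $k=0$. In Sections 2 and 3, $\|\cdot\|$ denotes this norm. A germ $O_n$ that does not depend on $h$ has norm $O(r^n)$ as $r\to0$, independently of $\tau$.

**Lemma 1.**

(a) *$\mathcal A$ is a Banach algebra, and its elements are symbols.*

(b) *$\|ha\|\le\tau\|a\|$ and $\|h\partial_{z_j}a\|\le(\tau/r)\|a\|$.*

(c) *If $z_j$ divides $a$, then $\|a/z_j\|\le(e/r)\|a\|$.*

*Proof.* Since (2) is a weighted $\ell^1$ norm, it suffices to consider monomials $z^\alpha h^k$. Put $n=|\alpha|+k$.

(a) The norm is submultiplicative because $\tau/n$ can only decrease when monomials are multiplied. If $\max_j|z_j|\le r/e$, the inequality $n^k\le k!\,e^n$ gives
$$|z^\alpha|\le k!\,(e/\tau)^k\,\|z^\alpha h^k\|.$$
Hence $|a_k|\le\|a\|(e/\tau)^kk!$ on this polydisc.

(b) We have $\|h\|=\tau$. If $\alpha_j\geq1$, the operator $h\partial_{z_j}$ preserves $n$, so it multiplies the norm of the monomial by $\alpha_j\tau/(rn)\le\tau/r$.

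(c) Here $n-1\ge k$. For $k\ge1$, division by $z_j$ multiplies the norm by $r^{-1}(1+\frac1{n-1})^k\le e/r$. For $k=0$ the factor is $r^{-1}$. ∎

Call a matrix $B$ *expanding* if it is diagonalisable with positive eigenvalues. Suppose $B=\operatorname{diag}(\omega_1,\dots,\omega_d)$ is expanding. On series in $(x,h)$, with $x\in\mathbb C^d$, define
$$J(x^\alpha h^k)=\frac{x^\alpha h^k}{\omega\cdot\alpha}\quad(\alpha\ne0),\qquad J(h^k)=0.$$
Then $(Bx\cdot\partial)Ja=a$ whenever $a|_{x=0}=0$. By Lemma 1(c), $J$ gains one derivative:
$$\|Ja\|_1\le C_0\|a\|,\qquad\text{where}\quad \|u\|_1=\|u\|+r\sum_j\|\partial_ju\|,\quad C_0=\frac{1+e}{\min_j\omega_j}. \tag{3}$$

## 3. Two contractions

The first contraction produces the phase.

**Lemma 2.** *Let $p(x,\zeta)=Bx\cdot\zeta+G(x,\zeta)$, where $B$ is expanding and $G$ is a quadratic form in $\zeta$ plus $O_3$. Then there is a germ $\sigma(x)=O_3$ with $p(x,\partial\sigma)=0$.*

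*Proof.* A linear change of $x$, with the dual change of $\zeta$, makes $B$ diagonal. Consider the closed convex set of $h$-independent series $a(x)=O_3$ with $\|a\|\le r^{5/2}$.

For such $a$, the components of $\zeta=\partial Ja$ are $O_2$, and by (3) they have norm $O(r^{3/2})$. Estimating the Taylor series of $G$ term by term gives
$$\|G(x,\zeta)\|=O(r^3),\qquad\|\partial_\zeta G(x,\zeta)\|=O(r^{3/2}).$$
So for small $r$, the map $a\mapsto-G(x,\partial Ja)$ preserves the set and has Lipschitz constant $O(r^{1/2})$. Take $\sigma=Ja$, where $a$ is its fixed point. ∎

The second contraction produces the amplitude and the eigenvalue, together with their factorial bounds. We use variables $z=(x,\eta)\in\mathbb C^d\times\mathbb C^d$. Let $D_1,\dots,D_d$ be first-order differential operators in $z$, with holomorphic coefficients independent of $h$. Assume that $D_j(bu)=(D_jb)u+b\,\partial_ju$ whenever $u$ is independent of $\eta$.

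**Proposition 3.** *Let $g=g_0+hg_1$, where $g_0,g_1$ are holomorphic germs and*
$$g_0(x,0)=0,\qquad\partial_\eta g_0(x,0)=Bx+O_2,\qquad B\text{ expanding}. \tag{4}$$
*Then there are symbols $u(x;h)$, $\nu(h)$ and $b_j(x,\eta;h)$ such that $u(0;h)=1$, $1/u$ is a symbol, and*
$$(g-h\nu)\,u=\sum_{j=1}^d(\eta_j-hD_j)\,b_j. \tag{5}$$

*Proof.* **Step 1: cancelling the leading term.** By (4), we can write $g_0=\sum\eta_jX_j$ with $X(x,0)=Bx+O_2$. Put
$$\mathcal Pu=g_1u+\sum_jD_j(X_ju)=X\cdot\partial u+mu,\qquad m=g_1+\sum_jD_jX_j.$$
Then $\sum(\eta_j-hD_j)(X_ju)=gu-h\mathcal Pu$. So $b_j=X_ju+h\beta_j$ solves (5) provided that
$$\mathcal Pu-\nu u=\sum_j(\eta_j-hD_j)\beta_j. \tag{6}$$

From now on we use only that the $D_j$ have order one and that $\mathcal P=X\cdot\partial_x+m$ with $X(x,0)=Bx+O_2$. After a linear change of $x$, we may therefore assume that $B$ is diagonal. Take $r$ so small that all the coefficients belong to $\mathcal A$. Constants $C_r$ may depend on $r$ but not on $\tau$.

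**Step 2: eliminating $\eta$.** Every $a\in\mathcal A$ decomposes as
$$a=\Pi a+\sum_j\eta_j\Theta_ja.$$
Here $\Pi a=a|_{\eta=0}$, and $\eta_j\Theta_ja$ collects the monomials divisible by $\eta_j$ but by no $\eta_i$ with $i<j$. By Lemma 1, the operator $K=\sum_jhD_j\Theta_j$ has norm at most $C_r\tau$ on $\mathcal A$. Take $\tau$ so small that this is at most $1/2$.

By definition,
$$(1-K)a-\Pi a=\sum_j(\eta_j-hD_j)\Theta_ja.$$
Also $\|\mathcal Pu\|\le C_r\|u\|_1$. Hence, if $\|u\|_1<\infty$, we may take $a=(1-K)^{-1}\mathcal Pu$ and $\beta_j=\Theta_ja\in\mathcal A$. Equation (6) then becomes
$$\Pi(1-K)^{-1}\mathcal Pu=\nu u. \tag{7}$$

**Step 3: the contraction.** The left side of (7) equals $Bx\cdot\partial u+m(0)u+\mathcal Vu$, where
$$\mathcal Vu=(\Pi X-Bx)\cdot\partial u+(\Pi m-m(0))u+\Pi K(1-K)^{-1}\mathcal Pu.$$
Since $\Pi X-Bx=O_2$ and $\Pi m-m(0)=O_1$,
$$\|\mathcal Vu\|\le(Cr+C_r\tau)\|u\|_1.$$
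Choose first $r$ and then $\tau$ so that $Cr+C_r\tau\le\delta:=1/(8C_0)$. Put $\ell(u)=(\mathcal Vu)|_{x=0}$, so that $\|\ell(u)\|\le\delta\|u\|_1$. Consider the map
$$u\longmapsto1+J\big(\ell(u)u-\mathcal Vu\big)$$
on the set of series $u(x;h)$ with $u(0;h)=1$ and $\|u-1\|_1\le\frac12$. This set is complete for $\|\cdot\|_1$.

By (3), the image lies within $C_0\delta(\frac94+\frac32)<\frac12$ of $1$, and the Lipschitz constant is at most $C_0\delta(3+1)=\frac12$. So there is a fixed point $u$.

Since $\ell(u)u-\mathcal Vu$ vanishes at $x=0$, we get $Bx\cdot\partial u=\ell(u)u-\mathcal Vu$. This is (7) with $\nu=m(0)+\ell(u)$. Finally, $1/u\in\mathcal A$ because $\|u-1\|\le\frac12$. By Lemma 1(a), all the series obtained are symbols. ∎

## 4. From symbols to sections

From now on $\|\cdot\|$ is the $L^2$ norm, and $h=1/N$ outside formal series. We write $\approx$ for equality up to $O(e^{-c'N})$ for some $c'>0$. Such errors absorb powers of $N$. It suffices to treat large $N$, since finitely many values are absorbed by the constant $C$. A subscript $V$ means integration over $V$.

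**Truncation.** For a symbol $a$, put $[a]=\sum_{k\le cN}N^{-k}a_k$. We use only finitely many symbols, so we may fix a common neighbourhood and a common $R$, and take any $c\le1/(2R)$. For $1\le k\le cN$, each number $R^kk!N^{-k}$ is then at most half the preceding one. Hence, uniformly near $0$ and for each fixed $n$,
$$[a]=\sum_{k<n}h^ka_k+O(h^n),\qquad[ab]\approx[a][b],\qquad[\partial a]=\partial[a]. \tag{8}$$
For the middle relation, note that $[a][b]-[ab]$ is a sum of $O(N^2)$ terms of size $O(2^{-cN})$.

**Phases.** Call $\varphi$ *admissible* if $\varphi=\frac12x\cdot Ax+O_3$, with $A$ symmetric of operator norm less than $1$. Put $W=|x|^2-\operatorname{Re}(x\cdot Ax)$. On every small ball $V$ centred at $0$, (1) gives
$$|e^{N\varphi}|^2e^{-N\Phi}\le e^{-\kappa N|x|^2} \tag{9}$$
for some $\kappa>0$. Under the rescaling $x=\sqrt h\,y$,
$$\gamma_N(y):=\big(\mathbf 1_V|e^{N\varphi}|^2e^{-N\Phi}\rho\big)(\sqrt h\,y)\longrightarrow e^{-W(y)}\ \text{ locally uniformly},\qquad\gamma_N\le Ce^{-\kappa|y|^2}. \tag{10}$$

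Let $\chi\in C_c^\infty(V)$ equal $1$ near $0$, and let $q=\mathbf 1_Ve^{N\varphi}[u]$ for a symbol $u(x;h)$. By (9), both $(1-\chi)q$ and $\bar\partial(\chi q)=(\bar\partial\chi)q$ are exponentially small. So (H) gives
$$\chi q\approx q\approx S_Nq. \tag{11}$$

To an admissible $\varphi$ we attach
$$\eta=\partial_x\Phi(x,w)-\partial\varphi(x)=w-Ax+O_2.$$
Thus $(x,\eta)$ are holomorphic coordinates near $(x,w)=0$.

**Proposition 4.** *Let $\varphi$ be admissible, and let $g=g_0+hg_1$ satisfy (4) in the coordinates $(x,\eta)$. Then there are symbols $u(x;h)$ and $\nu(h)$, with $u(0;h)=1$ and $1/u$ a symbol, that have the following property. For every small $c$ and every small ball $V$ centred at $0$, there are $C,c'>0$ such that*
$$\big|\big\langle(g-h[\nu])e^{N\varphi}[u],\,v\big\rangle_V\big|\le Ce^{-c'N}\|v\|_V\qquad\text{for all }v\text{ holomorphic on }V. \tag{12}$$

*Proof.* Apply Proposition 3 with $D_jb=\rho^{-1}\partial_{x_j}(\rho b)$, the derivative being taken at fixed $w$. On $w=\bar x$ we have
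$$e^{N(\varphi-\Phi)}\rho\,(\eta_j-hD_j)b=-h\,\partial_{x_j}\big(e^{N(\varphi-\Phi)}\rho\,b\big).$$
Since $\partial_{x_j}\bar v=0$, integration by parts gives
$$\big\langle\chi e^{N\varphi}(\eta_j-hD_j)[b_j],\,v\big\rangle_V=h\big\langle(\partial_{x_j}\chi)e^{N\varphi}[b_j],\,v\big\rangle_V.$$
By (9), the right side is $O(e^{-c'N})\|v\|_V$, and so is the error made by removing $\chi$ on the left. Now sum over $j$. By (5) and (8), $\sum_j(\eta_j-hD_j)[b_j]\approx(g-h[\nu])[u]$ uniformly on $V$, which gives (12). ∎

Our first application is to the coherent state.

**Lemma 5.** *There is a symbol $a(x;h)$, with $a(0;h)=1$ and $1/a$ a symbol, such that for every small $c$ and every small ball $U$ centred at $0$,*
$$I_N\psi_N\approx\mathbf 1_U[a]\quad\text{in }L^2,\qquad\text{for some numbers } I_N\sim(\pi h)^d.$$

*Proof.* Take $\varphi=0$ and
$$g=w\cdot\partial_w\Phi-h\,(d+w\cdot\partial_w\log\rho).$$
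This is chosen so that $g\,e^{-N\Phi}\rho=-h\sum_j\partial_{w_j}(w_je^{-N\Phi}\rho)$. By (1), we have $\{\eta=0\}=\{w=0\}$ and $g_0=x\cdot\eta+O_3$. So (4) holds with $B$ the identity. Let $a,\nu$ be the symbols given by Proposition 4, and let $\chi\in C_c^\infty(U)$ equal $1$ near $0$.

Put $E=x\cdot\partial_x$. For $v$ holomorphic on $U$, integration by parts in $\bar x$ gives
$$h\langle\chi[a],Ev\rangle_U=\langle\chi g[a],v\rangle_U-h\langle(\bar x\cdot\partial_{\bar x}\chi)[a],v\rangle_U.$$
By (9) and (12), it follows that
$$\langle\chi[a],Ev\rangle_U=[\nu]\,\langle\chi[a],v\rangle_U+O(e^{-c'N})\|v\|_U.$$
Put $I_N=\langle\chi[a],1\rangle_U$. Then $I_N\sim(\pi h)^d$ by (10). Taking $v=1$ shows that $[\nu]\approx0$, so
$$\langle\chi[a],Ev\rangle_U=O(e^{-c'N})\|v\|_U. \tag{13}$$

Now let $v\in\mathcal H_N$ have norm $1$. On $U$ we have $v-v(0)=Ev^\flat$, where
$$v^\flat(x)=\int_0^1\big(v(tx)-v(0)\big)\frac{dt}t.$$
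On balls of radius $h$, the function $N\Phi$ varies by $O(1)$. Cauchy's estimate on these balls gives $|\partial v|\le CN^{d+1}e^{N\Phi/2}$ on $U$. By (1), $\Phi$ increases along rays in $U$. Hence $|v^\flat|\le CN^{d+1}e^{N\Phi/2}$, and $\|v^\flat\|_U\le CN^{d+1}$.

Applying (13) to $v^\flat$, we obtain, uniformly in $v$,
$$\langle\chi[a],v\rangle\approx I_N\overline{v(0)}=\langle I_N\psi_N,v\rangle.$$
Thus $S_N(\chi[a])\approx I_N\psi_N$, and (11) finishes the proof. ∎

## 5. The quadratic model

**Lemma 6.** *There are a symmetric matrix $A$ of operator norm less than $1$ and a positive definite Hermitian matrix $H$ such that*
$$Q(x,w)=(w-Ax)\cdot H(x-\bar Aw). \tag{14}$$
*Let $W=|x|^2-\operatorname{Re}(x\cdot Ax)$. Every entire function $F$ with $\int(1+|x|^2)|F|^2e^{-W}<\infty$ satisfies*
$$\int Q|F|^2e^{-W}\ge\mu(P)\int|F|^2e^{-W},$$
*with equality if and only if $F$ is constant.*

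*Proof.* Apply (W) to $Q$, and write $\bar\xi=Y\bar x-Zx$. Preservation of Poisson brackets means that
$$YY^*-ZZ^*=1,\qquad YZ^T=ZY^T.$$
So $Y$ is invertible, $A=Y^{-1}Z$ is symmetric, and $1-AA^*=(Y^*Y)^{-1}>0$. Since $\bar\xi=Y(\bar x-Ax)$, formula (14) holds with $H=Y^T\operatorname{diag}(\omega)\bar Y$.

Put $\Delta_H=\sum H_{jk}\partial_{x_j}\partial_{\bar x_k}$. We have $\partial_xW=\bar x-Ax$ and $\partial_{\bar x}W=x-\bar A\bar x$, so $\Delta_He^{-W}=(Q-\operatorname{tr}H)e^{-W}$. Integrating by parts,
$$\int(Q-\operatorname{tr}H)|F|^2e^{-W}=\int\sum_{j,k}H_{jk}\,\partial_jF\,\overline{\partial_kF}\;e^{-W}.$$
To justify this, move $\Delta_H$ from $\chi(x/t)e^{-W}$ onto $|F|^2$, with $\chi$ a radially decreasing cutoff, and let $t\to\infty$. Dominated convergence applies on the left and monotone convergence on the right.

The right side is non-negative and vanishes exactly when $F$ is constant. Substituting $v=e^{x\cdot Ax/2}F$ in the definition of $\mu(P)$ shows that $\mu(P)=\operatorname{tr}H$. ∎

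## 6. Proof of part 1

**The phase.** Take $A$ and $H$ from Lemma 6, and use the coordinates $x$ and $\zeta=\partial_x\Phi-Ax=w-Ax+O_2$. By (14),
$$p(x,\zeta):=f-f(P)=Bx\cdot\zeta-\zeta\cdot H\bar A\zeta+O_3,\qquad B=H(1-A^*A).$$
The matrix $B$ is similar to $H^{1/2}(1-A^*A)H^{1/2}>0$, so it is expanding. Let $\sigma$ be given by Lemma 2, and put
$$\varphi=\tfrac12x\cdot Ax+\sigma.$$
This phase is admissible, so near $P$ it satisfies the bound in the theorem. The associated coordinate is $\eta=\zeta-\partial\sigma$. Hence $g=f-f(P)=p(x,\partial\sigma+\eta)$ satisfies (4).

**The quasimode.** Let $\tilde u,\nu$ be the symbols that Proposition 4 gives for this $g$. Put
$$\lambda=f(P)+h\nu=\sum_kh^k\lambda_k,\qquad q=\mathbf 1_Ve^{N\varphi}[\tilde u].$$
Applying (12) to all $v\in\mathcal H_N$ gives $S_N(f-[\lambda])q\approx0$. Together with (11), this yields
$$T_N(f)q\approx S_Nfq\approx[\lambda]S_Nq\approx[\lambda]q. \tag{15}$$

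**The eigenvalue.** By (10) and dominated convergence,
$$\|q\|^2\sim h^d\int e^{-W},\qquad\langle(f-f(P))q,q\rangle\sim h^{d+1}\int Qe^{-W}.$$
Taking $v=q$ in (12) and $F=1$ in Lemma 6, we get
$$[\lambda]\approx\frac{\langle fq,q\rangle}{\|q\|^2}=f(P)+h\mu(P)+o(h).$$
The quotient is real. By (8), all the $\lambda_k$ are therefore real, and $\lambda_1=\mu(P)$.

**The stated form.** Take $a$ from Lemma 5 and put $u=\tilde u/a=\sum h^ku_k$. This is a symbol with $u(0;h)=1$, which gives the required bounds and values of the $u_k$.

Fix $c$ and $U$, so that the error in Lemma 5 is $O(e^{-c_1N})$ for some $c_1>0$. Then choose $V\subset U$ small enough for the preceding steps and such that $|\varphi|\le c_1/2$ on $V$. By Lemma 5, (8) and (9),
$$I_N\,u(N)=\mathbf 1_V\,I_N\psi_N\,e^{N\varphi}[u]\approx\mathbf 1_Ve^{N\varphi}[a][u]\approx q. \tag{16}$$
Since $1/I_N=O(N^d)$ and $\lambda(N)=[\lambda]$, part 1 follows from (15) and (16). ∎

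## 7. Proof of part 2

We may assume $\min f=0$. Let $P_1,\dots,P_n$ be the minimal points, and put $\mu_*=\min_i\mu(P_i)$. Carry out Section 6 at each $P_i$, with disjoint balls $V_i$. This gives mutually orthogonal quasimodes $q_1,\dots,q_n$.

**Lemma 7.** *There is $\delta>0$ such that, for large $N$, every $v\in\mathcal H_N$ orthogonal to $q_1,\dots,q_n$ satisfies $\langle fv,v\rangle\ge h(\mu_*+\delta)\|v\|^2$.*

*Proof.* Otherwise, along a sequence $N\to\infty$, there are unit vectors $v_N\in\mathcal H_N$, orthogonal to all the $q_i$, with $\limsup N\langle fv_N,v_N\rangle\le\mu_*$. In the chart at $P_i$, put
$$F_{i,N}(y)=h^{d/2}\big(e^{-N\varphi_i}v_N\big)(\sqrt h\,y).$$
Then $\int|F_{i,N}|^2\gamma_{i,N}=\|v_N\|_{V_i}^2\le1$. By (10) and Montel's theorem, along a subsequence each $F_{i,N}$ converges locally uniformly to an entire function $F_i$.

We have $f\ge C^{-1}\min_i\operatorname{dist}(\cdot,P_i)^2$ on $M$. So the mass of $|v_N|^2$ outside the balls $\{|x|\le t\sqrt h\}$ around the wells is $O(t^{-2})$, uniformly in $N$. This gives the equality below, and Fatou's lemma gives the inequality:
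$$\sum_i\int|F_i|^2e^{-W_i}=1,\qquad\sum_i\int Q_i|F_i|^2e^{-W_i}\le\mu_*.$$
By Lemma 6, every $F_i$ is constant. On the other hand,
$$0=h^{-d/2}\langle v_N,q_i\rangle=\int F_{i,N}(y)\,\overline{[\tilde u_i](\sqrt h\,y)}\,\gamma_{i,N}(y)\,dy\longrightarrow\int F_i\,e^{-W_i}.$$
Here the tails of the integrals are uniformly small, by Cauchy–Schwarz and (10). So every $F_i$ is zero, a contradiction. ∎

Put $e_i=S_Nq_i/\|q_i\|$. By (11) and (15), the Gram matrix of the $e_i$ is exponentially close to the identity, and $T_N(f)e_i\approx[\lambda^{(i)}]e_i$ with $[\lambda^{(i)}]=h\mu(P_i)+O(h^2)$. In particular, the lowest eigenvalue $\Lambda$ of $T_N(f)$ is at most $h\mu_*+O(h^2)$.

Let $v$ be a unit eigenvector for $\Lambda$. Write $v=\sum\alpha_ie_i+v'$, where $v'\in\mathcal H_N$ is orthogonal to all the $e_i$, and hence to all the $q_i$. The coefficients $\alpha_i$ are bounded. By Lemma 7, for large $N$,
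$$\frac{\delta h}2\|v'\|^2\le\langle(T_N(f)-\Lambda)v',v'\rangle=-\sum_i\alpha_i\langle T_N(f)e_i,v'\rangle\le Ce^{-c'N}\|v'\|.$$
So $v\approx\sum\alpha_ie_i$. By (11) and (16), each $e_i$ is exponentially close to a multiple of the section $u(N)$ attached to $P_i$. This proves part 2. ∎

## References

- **[BBS]** R. Berman, B. Berndtsson, J. Sjöstrand, *A direct approach to Bergman kernel asymptotics for positive line bundles*, Ark. Mat. 46 (2008).
- **[BK]** L. Boutet de Monvel, P. Krée, *Pseudo-differential operators and Gevrey classes*, Ann. Inst. Fourier 17 (1967).
- **[C]** L. Charles, *Analytic Berezin–Toeplitz operators*, arXiv:1912.06819.
- **[D1]** A. Deleporte, *WKB eigenmode construction for analytic Toeplitz operators*, Pure Appl. Anal. 5 (2023), 213–260; arXiv:1901.07215.
- **[D2]** A. Deleporte, *Toeplitz operators with analytic symbols*, arXiv:1812.07202.
- **[D3]** A. Deleporte, *Low-energy spectrum of Toeplitz operators: the case of wells*, arXiv:1609.05680.
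- **[DHS]** A. Deleporte, M. Hitrik, J. Sjöstrand, *A direct approach to the analytic Bergman projection*, Ann. Fac. Sci. Toulouse 33 (2024), 153–176.
- **[H]** L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965).
- **[HS]** B. Helffer, J. Sjöstrand, *Multiple wells in the semi-classical limit I*, Comm. Partial Differential Equations 9 (1984).
- **[HX]** H. Hezari, H. Xu, *On a property of Bergman kernels when the Kähler potential is analytic*, arXiv:1912.11478.
- **[Ma]** B. Malgrange, *Intégrales asymptotiques et monodromie*, Ann. Sci. École Norm. Sup. 7 (1974).
- **[MM]** X. Ma, G. Marinescu, *Holomorphic Morse Inequalities and Bergman Kernels*, Birkhäuser, 2007.
- **[MS]** A. Martinez, V. Sordoni, *Microlocal WKB expansions*, J. Funct. Anal. 168 (1999).
- **[R]** N. Réguer, *Eigenvalues of non self-adjoint Toeplitz operators near an elliptic critical value with analytic regularity*, arXiv:2603.15090.
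- **[RSV]** O. Rouby, J. Sjöstrand, S. Vũ Ngọc, *Analytic Bergman operators in the semiclassical limit*, arXiv:1808.00199.
- **[Sj]** J. Sjöstrand, *Singularités analytiques microlocales*, Astérisque 95 (1982).
- **[T]** G. M. Tuynman, *Quantization: towards a comparison between methods*, J. Math. Phys. 28 (1987).
- **[W]** J. Williamson, *On the algebraic problem concerning the normal forms of linear dynamical systems*, Amer. J. Math. 58 (1936).
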